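\documentclass[aps,prd,twocolumn,nofootinbib,amsmath,amssymb,floatfix]{revtex4}

\begin{document}

\title{Continuous Gravitational Wave Constraints on Galactic Neutron Stars with Arbitrarily Distributed and Evolving Ellipticities and Magnetic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We bound the number of isolated Galactic neutron stars that a continuous wave search can detect without choosing a distribution or an evolution law for the ellipticity $\epsilon$ or the magnetic field $B$. Under two monotonicity conditions on the spatial distribution, we prove that stars whose birth spin, $\epsilon$, and $\epsilon/B$ exceed given values are at least as detectable as stars that hold those values exactly. Single-valued populations therefore give sharp bounds for general ones. We evaluate the bound in closed form for any mixture of gravitational and electromagnetic braking and any isotropic kick distribution. With a conservative threshold taken from the O4a all-sky search, we find at 95\% confidence that at most $2.3$ stars per kpc$^2$ per Myr, about 8\% of the nominal birth rate, are born with periods of 1--4~ms and keep $10^{-6}\le\epsilon\le3\times10^{-6}$ and $B\le10^{10}$~G for their first 1.4~Myr.
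\end{abstract}

\maketitle

\section{Background and Motivation}

A deformed, spinning neutron star pays for its gravitational radiation with rotational energy, and its magnetosphere draws on the same reserve. The number of such stars within reach of a detector therefore depends on their birth spins, ellipticities $\epsilon$, and magnetic fields $B$. All-sky searches have so far found none \cite{O4a}. This null result is hard to interpret, because the distribution of $\epsilon$, its evolution, and its correlation with $B$ are all unknown.

The first population argument is due to Blandford \cite{Thorne}. He noticed that in a thin disk of gravitars (stars braked only by gravitational waves) the amplitude of the loudest source does not depend on $\epsilon$. The argument was turned into an upper bound for electromagnetically braked stars in \cite{S2}. Palomba simulated a gravitar population with natal kicks \cite{Palomba}. Knispel and Allen found that the scaling dimension of such a population exceeds two, so that the dependence on $\epsilon$ returns \cite{KA}. Wade {\it et al.} added magnetic braking and showed how a null search excludes part of the $\epsilon$--$B$ plane \cite{Wade}. They gave every star the same constant $\epsilon$ and $B$, and left distributions and evolution to future work. Their analytic estimate further requires a static disk and dominant electromagnetic braking.

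Later work has taken two routes. The first is to simulate particular distributions and decay laws \cite{Cieslar,Pagliaro,Hua}. The answer depends strongly on the choice: the eight models of Pagliaro {\it et al.} predict from fewer than $0.01$ to $3.6$ detectable stars \cite{Pagliaro}. The second is to constrain the present-day population \cite{Reed,Tenorio,Prabhu24}. In particular, Prabhu {\it et al.} limit the number of stars at a given frequency with ellipticity above a given value \cite{Prabhu24}. This method was applied to the first part of the fourth observing run (O4a) in \cite{O4a}, and was recently extended to population-averaged magnetic fields \cite{Prabhu26}. A limit on the present number at one frequency needs no ellipticity distribution, but it says nothing about births until an evolution law is supplied.

In this paper, we obtain constraints on births that hold for every distribution and every evolution within stated ranges of $\epsilon$ and $B$. To our knowledge these are the first such constraints. In Section \ref{spin} we set up the spin evolution and the detection criterion. In Section \ref{compare} we prove our main result, which identifies the least and the most detectable spin-down histories. In Section \ref{analytic} we identify the least favorable kick distribution, evaluate the bound in closed form, and apply it to O4a. Section \ref{conc} collects the results and their limitations.

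\section{Spin and Strain Evolution with Variable Ellipticity and Field}
\label{spin}

We work with the gravitational wave frequency $f$, which is twice the spin frequency. At age $t$ it obeys \cite{KA,Wade}
\begin{equation}
\label{fdot}
\dot f=-a\,\epsilon(t)^2f^5-b\,B(t)^2f^3,
\end{equation}
where, in cgs units,
\begin{equation}
a=\frac{32\pi^4GI}{5c^5},\qquad b=\frac{2\pi^2R^6}{3c^3I}.
\end{equation}
We take $I=10^{45}$~g~cm$^2$ and $R=10$~km. The functions $\epsilon(t)$ and $B(t)$ are non-negative and piecewise continuous, and are otherwise arbitrary. Equation \ref{fdot} can thus be read as the definition of an effective field. That field absorbs the magnetic inclination, plasma corrections \cite{Spitkovsky}, and any other braking torque. We call the birth frequency together with $\epsilon(t)$ and $B(t)$ a {\it history}.

A star at distance $d$ has strain amplitude $h=4\pi^2GI\epsilon f^2/(c^4d)$. It exceeds a search threshold $h_{\rm det}(f)$ if it lies within the horizon distance
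\begin{equation}
\label{horizon}
r=\epsilon\,\ell(f),\qquad \ell(f)=\frac{4\pi^2GI}{c^4}\frac{f^2}{h_{\rm det}(f)}.
\end{equation}
We set $\ell=0$ below the lowest frequency $f_{\rm lo}$ that we use. We assume that $\ell$ is non-decreasing, which only requires that $h_{\rm det}$ rise no faster than $f^2$. Ground-based detectors satisfy this away from narrow instrumental lines. We call a star {\it covered} when neither $f$ nor $|\dot f|$ exceeds the largest value searched.

Each history will be compared with a {\it reference star} that has birth frequency $f_*$ and constant parameters $\epsilon_*>0$ and $B_*$. Its two torques are equal at the frequency
\begin{equation}
f_c=\sqrt{\frac ba}\,\frac{B_*}{\epsilon_*}
=119.2\mbox{ Hz}\left(\frac{B_*}{10^{10}\mbox{ G}}\right)\left(\frac{10^{-6}}{\epsilon_*}\right).
\end{equation}
It reaches a frequency $f\le f_*$ at the age
\begin{equation}
\label{tau}
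\tau(f)=\int_f^{f_*}\frac{df'}{a\epsilon_*^2f'^3(f'^2+f_c^2)}.
\end{equation}
We set $\tau(f)=0$ for $f>f_*$, and write $r_*(t)$ for the horizon of the reference star at age $t$.

\section{Detectability and Constraints for General Populations}
\label{compare}

Let $K(r,t)\,dt$ be the expected number of neutron stars with ages in $[t,t+dt]$ that are now within a distance $r$ of Earth. This function contains the birth rate, birth sites, kicks, and Galactic potential. As in \cite{KA,Wade}, we take a star's history to be independent of its birth time and trajectory. If all stars shared one history, the expected number of covered stars above threshold would be
\begin{equation}
\label{N}
N=\int_0^\infty\chi(t)\,K(r(t),t)\,dt,
\end{equation}
where $\chi=1$ while the star is covered and $\chi=0$ otherwise. For a general population, the expected number is the average of $N$ over histories.

It is not evident that a larger ellipticity increases $N$. A star that is strongly deformed early in life spins down further. It may then be fainter than the reference star at all later ages, and it leaves the band sooner. We will show that the early gain always makes up for the later loss, provided that the spatial distribution has the following property.

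We call $K$ {\it regular} if $K(r,t)/r^2$ is non-decreasing in $r$ and non-increasing in $t$. The first condition says that the scaling dimension $\partial\ln K/\partial\ln r$ is at least two, as found numerically in \cite{KA}. The second says that stars disperse as they age. In a finite galaxy the first condition can hold only out to some distance $r_G$.

We need only that $K$ be bounded by regular functions. Let $K_-=r^2w_-$ be regular with $K_-\le K$ for $r\le r_G$, and let $K_+=r^2w_+$ be regular with $K_+\ge K$ for all $r$. For any Galactic model, the best choices are
\begin{eqnarray}
w_-(r,t)&=&\inf_{r\le r'\le r_G,\ t'\le t}K(r',t')/r'^2,\nonumber\\
w_+(r,t)&=&\sup_{r'\le r,\ t'\ge t}K(r',t')/r'^2.
\label{envelopes}
\end{eqnarray}
Explicit choices are derived in Section \ref{analytic}.

Fix a reference star with $r_*(0)\le r_G$, a duration $T\le\infty$, and a delay $\delta\ge0$. Consider any history that satisfies the following conditions up to the age $T+\delta$.
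\begin{enumerate}
\item[(i)] The birth frequency is at least $f_*$, and $\epsilon(t)\ge\epsilon_*$.
\item[(ii)] Whenever $f\le f_*$, we have $B/\epsilon\le B_*/\epsilon_*$.
\item[(iii)] Whenever $f\le f_*$, the star is covered and $r\le r_G$. While $f>f_*$, it is uncovered for a total time of at most $\delta$.
\end{enumerate}
Conditions (i) and (ii) confine the star to a wedge in the $\epsilon$--$B$ plane, within which it may wander freely. The wedge contains the quadrant $\epsilon\ge\epsilon_*$, $B\le B_*$. Condition (iii) accounts for the finite extent of the search and of the Galaxy.

The idea is to compare the two stars at different ages. Define a clock $s(t)$ by $s(0)=0$ and
\begin{equation}
\label{clock}
\dot s=\begin{cases}
(\epsilon/\epsilon_*)^2 & f\le f_*,\\
\chi & f>f_*.
\end{cases}
\end{equation}
By (i) and (iii), $\dot s\ge1$ except for a total time of at most $\delta$, so
\begin{equation}
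\label{younger}
t\le s(t)+\delta.
\end{equation}
For $f<f_*$, Equations \ref{fdot} and \ref{tau} and condition (ii) give
\begin{equation}
\label{dtau}
\frac{d}{dt}\tau(f(t))=\frac{a\epsilon^2f^2+bB^2}{a\epsilon_*^2f^2+bB_*^2}\le\frac{\epsilon^2}{\epsilon_*^2}=\dot s.
\end{equation}
For $f>f_*$ the derivative vanishes and is again at most $\dot s$. Since $\tau(f(0))=0$, it follows that $\tau(f(t))\le s(t)$. The star at age $t$ therefore spins at least as fast as the reference star at age $s(t)$. Because $\ell$ is non-decreasing,
\begin{equation}
\label{farther}
r(t)\ge\frac{\epsilon(t)}{\epsilon_*}\,r_*(s)\ge r_*(s).
\end{equation}

We can now bound the integrand of Equation \ref{N}. When $f\le f_*$, Equations \ref{younger} and \ref{farther} and the regularity of $K_-$ give
\begin{eqnarray}
\chi K(r(t),t)&\ge&r(t)^2\,w_-(r(t),t)\nonumber\\
&\ge&\dot s\,r_*(s)^2\,w_-(r_*(s),s+\delta)\nonumber\\
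&=&\dot s\,K_-(r_*(s),s+\delta).
\label{pointwise}
\end{eqnarray}
When $f>f_*$ and the star is covered, $\dot s=1$ and
$$K(r(t),t)\ge K(r_*(s),t)\ge K_-(r_*(s),s+\delta),$$
so the same bound holds. When the star is uncovered, both sides vanish. By Equation \ref{younger}, the clock reaches $T$ no later than the age $T+\delta$. Integrating up to that moment yields our main result,
\begin{equation}
\label{floor}
N\ge N_-\equiv\int_0^TK_-(r_*(s),s+\delta)\,ds,
\end{equation}
for every history that satisfies (i)--(iii).

The argument can be reversed. Suppose that a star is born with $f\le f_*$ and always has $\epsilon\le\epsilon_*$ and $B\ge\epsilon B_*/\epsilon_*$. Then $\dot s=(\epsilon/\epsilon_*)^2\le1$, so $s\le t$. The inequality in Equation \ref{dtau} changes direction and $\tau(f(0))\ge0$, so $r(t)\le(\epsilon/\epsilon_*)r_*(s)$. Hence $K(r(t),t)\le\dot s\,K_+(r_*(s),s)$, and
\begin{equation}
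\label{ceiling}
N\le N_+\equiv\int_0^\infty K_+(r_*(s),s)\,ds.
\end{equation}
The cancellation of $\epsilon^2$ between horizon area and spin-down time is Blandford's, and the case $K_+\propto r^2$ of Equation \ref{ceiling} is essentially the argument of \cite{S2}. Comparisons with gravitars also appear in \cite{KA}. The clock extends these ideas to evolving stars in a dispersing three-dimensional population. It also supplies the lower bound, which is what a null search requires.

These bounds are sharp. When $K$ is itself regular, $\delta=0$, and $T=\infty$, a covered reference star attains both. Nor can the hypotheses simply be dropped:
\begin{itemize}
\item For gravitars in a narrow band and an age-independent $K$, Equation \ref{N} gives $N\propto K(\epsilon\ell)/\epsilon^2$. This falls with $\epsilon$ wherever the scaling dimension is below two.
\item Among constant histories born at $f_*$, the regular function $K\propto r^2$ makes $N$ a strictly decreasing function of $B/\epsilon$ alone. The same function cut off at a very small age is also regular, and gives $N\propto\epsilon^2$. No such history outside the wedge therefore obeys Equation \ref{floor} for all regular $K$.
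\end{itemize}

To obtain confidence limits, we treat births as a Poisson process. We suppose that each covered star above threshold is found independently with probability at least $p$. If a fraction $\phi$ of all stars satisfy (i)--(iii), the probability of finding nothing is at most $\exp(-p\phi N_-)$. A null search then implies
\begin{equation}
\label{phi}
\phi\le\frac{\ln20}{p\,N_-}
\end{equation}
at 95\% confidence, whatever the remaining stars do. If the population is split into disjoint classes, each with its own reference star, the same reasoning gives the joint constraint $p\sum_j\phi_jN_{-,j}\le\ln20$. After $n$ detections, $\ln 20$ is replaced by the Poisson upper limit for $n$ events.

This answers the question left open in \cite{Wade}. For regular $K$ and $\delta=0$, all populations obeying (i)--(iii) are excluded if and only if the single-valued population at the corner of the wedge is excluded.

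\section{Analytic Results}
\label{analytic}

We now construct $K_-$ explicitly. Like the analytic argument of \cite{Wade}, we use a horizontally uniform disk with Earth in its midplane and a constant birth rate $\Sigma$ per unit area. Unlike that argument, we let the stars leave the disk. Horizontal motion preserves a uniform surface density. A sphere of radius $r$ cuts the plane at height $z$ in an area $\pi(r^2-z^2)_+$, where $x_+=\max(x,0)$. Therefore
\begin{equation}
\label{sheet}
K(r,t)=\pi\Sigma\left\langle\left(r^2-z(t)^2\right)_+\right\rangle,
\end{equation}
where the average is over birth heights and kicks. For stars that uniformly fill a slab of half-height $H$, the average equals
\begin{eqnarray}
Q(r,H)&=&\int_0^1\left(r^2-H^2u^2\right)_+du\nonumber\\
&=&\begin{cases}
2r^3/(3H) & r\le H,\\
r^2-H^2/3 & r\ge H.
\end{cases}
\label{Q}
\end{eqnarray}
The two cases correspond to the sphere and the spherical segment of \cite{Wade}. The integral shows that $Q$ is convex and non-increasing in $H^2$, and that $Q/r^2$ is non-decreasing in $r$.

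Let the birth height $z_0$ have any even density that is non-increasing in $|z_0|$. Let the kicks be isotropic and independent of $z_0$, with any speed distribution of root mean square $v$. Define
\begin{equation}
H(t)^2=H_0^2+v^2t^2,\qquad H_0^2=3\langle z_0^2\rangle.
\end{equation}
First take a harmonic vertical force of frequency $\omega$, including free flight as the limit $\omega\to0$. Then
\begin{equation}
z(t)=z_0\cos\omega t+v_z\,\omega^{-1}\sin\omega t.
\end{equation}
We use two classical facts about unimodal distributions \cite{unimodal}. An even density that is non-increasing in $|z|$ is a mixture of centered uniform densities. The sum of two independent centered uniform variables has a trapezoidal density, which is again of this type. At a fixed kick speed, isotropy makes $v_z$ uniform. Hence the distribution of $z(t)$ is a mixture of slabs, whose half-heights $Y$ satisfy $\langle Y^2\rangle=3\langle z(t)^2\rangle\le H(t)^2$. Jensen's inequality now gives
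\begin{equation}
\label{slab}
K(r,t)=\pi\Sigma\langle Q(r,Y)\rangle\ge\pi\Sigma\,Q(r,H(t)).
\end{equation}
The right side is regular, and we take it as $K_-$. The least favorable case is thus a single expanding slab.

Equality holds in Equation \ref{slab} for free flight from a thin layer at a single speed. Little is lost for Maxwellian kicks and a Gaussian layer. In free flight, bounding the density of $z$ by its central value gives $K\le\sqrt{6/\pi}\,K_-$ for $r\le H$, while $K\le\pi\Sigma r^2\le1.5K_-$ for $r\ge H$.

For the distributions used in practice, Equation \ref{slab} also holds with an anharmonic force. Let the vertical potential $\Phi(z)$ be even with $0\le\Phi''\le\omega^2$, and let $t\le\pi/(2\omega)$. For a midplane density of $0.1M_\odot\mbox{ pc}^{-3}$, this means $t\lesssim20$~Myr. Suppose that the kicks are a mixture of Maxwellians and that $z_0$ is a mixture of centered Gaussians, as is the Laplace distribution of \cite{KA}. Consider one component, with dispersions $\sigma_z$ in $z_0$ and $\sigma_v$ in $v_z$.

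Both $\partial z/\partial z_0$ and $\partial z/\partial v_z$ solve $\ddot\xi=-\Phi''(z(t))\xi$. By Sturm comparison they remain non-negative up to $t=\pi/(2\omega)$. They are therefore concave in $t$, and are at most $1$ and $t$ respectively. So $z(t)$ is an odd function of the standard normal pair $(z_0/\sigma_z,v_z/\sigma_v)$, with Lipschitz constant $L=(\sigma_z^2+\sigma_v^2t^2)^{1/2}$. The Gaussian isoperimetric inequality \cite{Borell} states that an $L$-Lipschitz function of independent standard normal variables exceeds its median by $x\ge0$ no more often than a centered normal variable of dispersion $L$ exceeds $x$. Here the median is zero, and that normal variable is the height in free flight. Gravity can thus only increase the average in Equation \ref{sheet}. Summing over components and using the free-flight case proves Equation \ref{slab} again.

It remains to evaluate Equation \ref{floor}. The delay costs at most a factor $e^{-v\delta/2H_0}$, because $d\ln H/dt\le v/(2H_0)$ and $|\partial\ln Q/\partial\ln H|\le1$. Define
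\begin{equation}
\label{S}
A=\int_0^Tr_*^2\,dt,\quad S=\int_0^TH^2dt=H_0^2T+\frac{v^2T^3}{3}.
\end{equation}
For each $u$ we have $\int_0^T(r_*^2-H^2u^2)_+dt\ge(A-Su^2)_+$. Integrating over $u$ gives
\begin{equation}
\label{closed}
N\ge\pi\Sigma\,e^{-v\delta/2H_0}\times
\begin{cases}
\frac23A^{3/2}S^{-1/2} & A\le S,\\
A-S/3 & A\ge S.
\end{cases}
\end{equation}
Applying the last step separately to shorter time intervals recovers the full integral as closely as desired.

For a threshold that is constant between $f_{\rm lo}$ and $f_*$, the remaining integrals are elementary. Choose any $f_1$ in this range and let $T=\tau(f_1)$. Equation \ref{tau} gives the age formula of \cite{KA},
\begin{equation}
\label{T}
T=\frac{1}{2bB_*^2}\left[\frac1{f_1^2}-\frac1{f_*^2}-\frac1{f_c^2}\ln\frac{1+f_c^2/f_1^2}{1+f_c^2/f_*^2}\right],
\end{equation}
which becomes $(f_1^{-4}-f_*^{-4})/(4a\epsilon_*^2)$ when $B_*=0$. Changing variables from $t$ to $f$ in $A$ gives
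\begin{equation}
\label{A}
A=A_0\ln\frac{f_*^2+f_c^2}{f_1^2+f_c^2},
\end{equation}
where
\begin{equation}
A_0=\frac{5GI}{4c^3h_{\rm det}^2}=0.4025\mbox{ kpc}^2\mbox{ Myr}\left(\frac{1.6\times10^{-25}}{h_{\rm det}}\right)^2.
\end{equation}
Equations \ref{S}--\ref{A} hold for gravitars, for electromagnetically braked stars, and for everything in between.

Since Equation \ref{sheet} gives $K\le\pi\Sigma r^2$ at all ages, we may take $K_+=\pi\Sigma r^2$. Equation \ref{ceiling} then becomes
\begin{equation}
\label{closedup}
N_+=\pi\Sigma A_0\ln\frac{f_*^2+f_c^2}{f_{\rm lo}^2+f_c^2}.
\end{equation}

We adopt the birth layer and kicks of \cite{KA}, namely a Laplace scale of 75~pc and a Maxwellian with mean speed 430~km/s. Rounded upward, these give $H_0^2=0.034\mbox{ kpc}^2$ and $v=0.48\mbox{ kpc/Myr}$. Kicks therefore matter after $H_0/v\approx0.4$~Myr, well inside the 10~Myr over which the static disk is used in \cite{Wade}. For a small fixed horizon, the slab count grows as $(H_0/v)\sinh^{-1}(vT/H_0)$ rather than as $T$, a difference of a factor of 6.6 at 10~Myr.

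\begin{table*}[t]
\caption{\label{limits}Upper limits at 95\% confidence from Equation \ref{rate}. Each row applies to all stars born with $f_*\le f\le2000$~Hz that keep $\epsilon_*\le\epsilon\le\epsilon_{\rm max}$ and $B\le B_*\epsilon/\epsilon_*$ up to the age $T+\delta$. The three values of $f_*$ correspond to spin periods of 10, 4, and 2.5~ms. The choice of $f_1$ is free, and $T$, $A$, and $S$ follow from Equations \ref{T}, \ref{A}, and \ref{S}. The last column assumes a total birth rate of $28\mbox{ kpc}^{-2}\mbox{ Myr}^{-1}$. Limits are rounded upward.}
\begin{ruledtabular}
\begin{tabular}{ccccccccccc}
$f_*$ & $h_{\rm det}$ & $\epsilon_{\rm max}$ & $\epsilon_*$ & $B_*$ & $f_1$ & $T$ & $A$ & $S$ & $\phi\Sigma$ & $\phi$\\
(Hz) & ($10^{-25}$) & ($10^{-6}$) & ($10^{-6}$) & ($10^{10}$ G) & (Hz) & (Myr) & (kpc$^2$ Myr) & (kpc$^2$ Myr) & (kpc$^{-2}$ Myr$^{-1}$) & (\%)\\
\hline
200 & 1.6 & 10 & 3 & 1 & 135 & 1.15 & 0.299 & 0.155 & 4.4 & 16\\
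200 & 1.6 & 10 & 3 & 10 & 110 & 0.331 & 0.0612 & 0.0140 & 19 & 68\\
500 & 1.6 & 3 & 1 & 0 & 240 & 1.32 & 0.591 & 0.220 & 2.1 & 7.4\\
500 & 1.6 & 3 & 1 & 1 & 230 & 1.33 & 0.552 & 0.226 & 2.3 & 8.1\\
500 & 1.6 & 3 & 1 & 3 & 200 & 0.938 & 0.327 & 0.0953 & 3.7 & 13\\
500 & 1.6 & 3 & 1 & 12 & 130 & 0.243 & 0.0431 & 0.0094 & 27 & 96\\
500 & 1.6 & 3 & 0.3 & 1 & 380 & 0.874 & 0.121 & 0.0809 & 12 & 41\\
800 & 1.9 & 1.4 & 0.3 & 1 & 420 & 0.944 & 0.248 & 0.0966 & 5.0 & 18\\
800 & 1.9 & 1.4 & 0.1 & 0.1 & 700 & 0.775 & 0.0743 & 0.0621 & 20 & 72\\
\end{tabular}
\end{ruledtabular}
\end{table*}

We now apply these results to the O4a PowerFlux search, which covered 20--2000~Hz and spin-down rates up to $10^{-8}$~Hz/s \cite{O4a}. Following \cite{Pagliaro,O4a}, we use strain upper limits as detection thresholds. Table I of \cite{O4a} lists 95\% limits in injection-free control bands of $1.5$, $1.3$, $1.6$, $1.9$, and $2.8\times10^{-25}$ near 109, 266, 575, 849, and 1387~Hz. We accordingly take $f_{\rm lo}=110$~Hz and a flat threshold below $f_*$, equal to $1.6\times10^{-25}$ for $f_*\le500$~Hz and $1.9\times10^{-25}$ for $f_*=800$~Hz. Both lie well above the best population-averaged limit of $9.7\times10^{-26}$ reported in \cite{O4a}. We set $p=0.9$ to allow for the 95\% efficiency and for bands lost to lines.

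We take $r_G=5$~kpc.\footnote{The radial gradient of the disk has a modest effect on this scale. For a birth rate with exponential scale length $R_d$, Jensen's inequality shows that the mean over a disk of radius $r$ about the Sun is at least $\exp[-(\sqrt{R_0^2+r^2/2}-R_0)/R_d]$ times the local value. For $R_0=8.2$~kpc, the scale $R_d=4.78$~kpc of the gamma model in \cite{KA}, and $r\le5$~kpc, this factor exceeds 0.85.} Below $f_*$, condition (iii) is ensured by a cap $\epsilon\le\epsilon_{\rm max}$. The caps in Table \ref{limits} give $r\le\epsilon_{\rm max}\ell(f_*)<5$~kpc and
$$|\dot f|\le a\epsilon_{\rm max}^2f_*^3(f_*^2+f_c^2)<5\times10^{-9}\mbox{ Hz/s}.$$
Above $f_*$, a star born with a period of at least 1~ms is uncovered only while $|\dot f|>10^{-8}$~Hz/s. It has at most 2000~Hz to lose, so we may take $\delta=2\times10^{11}$~s, or about 6,300~yr. Then $e^{-v\delta/2H_0}>0.99$, and for $A\ge S$ Equations \ref{phi} and \ref{closed} reduce to
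\begin{equation}
\label{rate}
\phi\Sigma\le\frac{\ln20}{0.99\,\pi p\,(A-S/3)}\approx\frac{1.07}{A-S/3}.
\end{equation}

Table \ref{limits} lists the resulting limits on the birth rate $\phi\Sigma$ of each class. They do not depend on the total birth rate. To quote fractions we use $\Sigma=28\mbox{ kpc}^{-2}\mbox{ Myr}^{-1}$, which corresponds to the 0.02 births per year and the 15~kpc disk of \cite{Wade}. No row uses ages above 1.4~Myr, so later orbital motion and later decay of the deformation are irrelevant.

The limits on $B$ can be nearly optimal. The sixth row excludes every population that is born entirely with periods of 1--4~ms and keeps $10^{-6}\le\epsilon\le3\times10^{-6}$ and
\begin{equation}
\label{Bmin}
B\le1.2\times10^{11}\mbox{ G}\left(\frac{\epsilon}{10^{-6}}\right).
\end{equation}
Conversely, Equation \ref{closedup} gives $pN_+<\ln20$ for the reference star once $f_c>1550$~Hz. No argument with the same disk, band, threshold, and efficiency can therefore raise the coefficient in Equation \ref{Bmin} beyond $1.3\times10^{11}$~G.

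We can also compare with the single-frequency method of \cite{Prabhu24,O4a} at equal threshold. The direct way to turn that method into a birth rate limit is to count the stars above a frequency $f$ that lie within the horizon at $f$. Even for constant $\epsilon$, a thin disk, and no kicks, this count is at most
\begin{equation}
\pi\Sigma\,\epsilon_*^2\ell(f)^2\tau(f)\le\pi\Sigma A_0/2,
\end{equation}
since $\tau(f)\le1/(4a\epsilon_*^2f^4)$. Here $A_0/2=0.20\mbox{ kpc}^2\mbox{ Myr}$, whereas the third and fourth rows have $A-S/3=0.52$ and $0.48\mbox{ kpc}^2\mbox{ Myr}$. Those two limits are thus more than twice as strong, although they include kicks and arbitrary evolution.

Finally, the upper bound applies to deformations produced by the field itself. Suppose that $\epsilon\le10^{-8}k\,(B/10^{12}\mbox{ G})$ at all times, where $k$ of a few is expected for a superconducting interior \cite{Lander}. Let birth periods be at least 1~ms, and let $h_{\rm det}$ be the lowest threshold at any frequency. Equation \ref{closedup} gives $N\le\pi\Sigma A_0f_*^2/f_c^2$, or
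\begin{equation}
\label{magnetic}
N\le6.1\times10^{-4}\,k^2\left(\frac{6.5\times10^{-26}}{h_{\rm det}}\right)^2,
\end{equation}
where we have scaled to the best limit of \cite{bucket}. Pagliaro {\it et al.} found no detectable magnetically deformed stars in their models \cite{Pagliaro}. At present sensitivity, Equation \ref{magnetic} extends that conclusion to every field distribution and decay law. Unlike the lower bounds, it involves stars of all ages and distances. For a non-uniform Galaxy, $\Sigma$ must here be replaced by $\sup K/(\pi r^2)$.

\section{Conclusion}
\label{conc}

We have shown that the detectability of a neutron star population is ordered by three quantities: the birth frequency, the ellipticity, and the ratio of ellipticity to magnetic field. Equations \ref{floor} and \ref{ceiling} bound the expected number of sources for arbitrary histories by that of a constant reference star, and they are sharp for regular spatial distributions. Equation \ref{slab} does the same for arbitrary isotropic kicks. Together they replace the analytic estimate of \cite{Wade} with a closed-form inequality that includes gravitars, kicks, distributions, and evolution. The constraints from O4a are given in Table \ref{limits}.

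The inequalities are exact under the stated assumptions, but the tabulated numbers rest on some idealizations. These are a uniform local birth rate, Poisson births, a fixed moment of inertia, and a flat threshold in place of the full detection efficiency. Signals must also be stable enough during the observation for the search to recover them. Our numbers do not reach the forecast of \cite{Wade} at $\epsilon=10^{-7}$. That forecast assumed a threshold near $6\times10^{-26}$ and required only one expected source, which corresponds to 63\% confidence.

Two refinements need no new theory. The full published sensitivity curve can be used in Equation \ref{floor}, and a simulated spatial distribution can be used in Equation \ref{envelopes}. A single orbit simulation would then constrain all spin-down models at once.

\end{document}
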